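\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\dk}{\mathfrak{t}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Dr}{\mathsf{Dr}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\Pol}{\mathbf{Pol}}
\newcommand{\hh}{[\![\hbar]\!]}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{main}{Main results}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\textbf{Shifted deformation quantization\\ and Drinfeld categories}}
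\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the $2$-shifted deformation quantization of Calaque, Pantev, To\"en, Vaqui\'e and Vezzosi to all orders. For a suitable formality equivalence of the little $3$-disks operad, it is given on every derived Artin stack by Drinfeld's formulas, at the level of homotopy categories. On underived stacks the same holds for Kontsevich's formality equivalence. For a Lie algebra $\g$ with an invariant symmetric tensor $t$ we treat all formality equivalences. The result is always the Drinfeld category of $t(1+cKt)^{-1}$, where $K$ is the Killing form and the scalar $c$ depends only on the formality equivalence. Every scalar occurs, and Kontsevich's equivalence has $c=0$. This settles the comparison with Drinfeld's quantization asked for by these authors.
\end{abstract}

\tableofcontents

\section*{Introduction}
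\addcontentsline{toc}{section}{Introduction}

In \cite{CPTVV}, a $2$-shifted Poisson structure on a derived Artin stack $X$ is quantized in three steps. It is first encoded by a $\PP_3$-algebra, the principal parts of $X$. A formality equivalence $\alpha:\EE_3\simeq\PP_3$ turns this into an $E_3$-algebra. The modules over the latter form a braided monoidal category.

The basic example is $X=BG$, where the Poisson structure is an invariant symmetric tensor $t$ on the Lie algebra $\g$. Drinfeld \cite{Dr} had already attached a braided category to $(\g,t)$, using an associator $\Phi$, and in the semisimple case his category is that of modules over the quantum group. The last remark of \cite[\S 3.6]{CPTVV} asks for a comparison of the two constructions. We carry out this comparison, for $BG$ and for general stacks.

\begin{main}
\begin{enumerate}
\item There is a formality equivalence $\alpha_\Phi$, defined over $\QQ$, with the following property. For every $2$-shifted Poisson derived Artin stack, the homotopy category of modules over the quantization has braiding $e^{\hbar\tau/2}$ and associativity constraint $\Phi(\hbar\tau_{12},\hbar\tau_{23})$, to every order in $\hbar$. Here $\tau$ is an explicit infinitesimal braiding, linear in the Poisson bracket \emph{(Theorem \ref{thm:KZ})}.
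\item For an Artin $1$-stack with trivial derived structure, every formality equivalence compatible with a reflection of $\mathbb R^3$ gives the same quantization as $\alpha_\Phi$. This applies to Kontsevich's equivalence \emph{(Corollary \ref{cor:stacks})}.
\item Every formality equivalence $\alpha$ determines a scalar $c(\alpha)$ such that, for every finite dimensional Lie algebra $\g$, the quantization of $(\g,\hbar t)$ is the Drinfeld category of
$$\hbar t\,\bigl(1+c(\alpha)\,\hbar Kt\bigr)^{-1},$$
where $K$ is the Killing form. Every scalar occurs, and $c(\alpha)=0$ for Kontsevich's equivalence \emph{(Theorem \ref{thm:BG})}.
\end{enumerate}
\end{main}

For simple $\g$, the quantization described in \cite[\S 3.6]{CPTVV} is therefore the quantum group with $q=e^{\hbar/2}$ exactly. When $t$ is non-degenerate, the third statement says that changing $\alpha$ adds a multiple of the Killing form to the level $(\hbar t)^{-1}$ and has no other effect. This has the form of the familiar one-loop shift of the level in Chern--Simons theory.

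The closest earlier result is due to Costello, Francis and Gwilliam \cite{CFG}. For semisimple $\g$ they give a bijection between filtered $E_3$-deformations of the Chevalley--Eilenberg algebra and braided deformations of the category of $\g$-modules. Together with Drinfeld's classification, this shows that the quantization is the Drinfeld category of some series $\hbar t+\hbar^2t_2+\hbar^3t_3+\cdots$. The problem is to determine the $t_i$. For Kontsevich's equivalence they are built from configuration space integrals of every loop order, and for a general equivalence there is no formula at all. Beyond Lie algebras, Kemp, Laugwitz and Schenkel \cite{KLS} attach an infinitesimal braiding to a $2$-shifted Poisson structure on a semi-free algebra, and Kemp \cite{Ke} studies its integration to second order.

Our proof evaluates no integrals. Rescaling chord diagrams is an automorphism of the rational $E_2$-operad, and by additivity it induces an automorphism $\gamma$ of $\EE_3$. We choose $\alpha_\Phi$ so that $\gamma$ becomes the rescaling of the Poisson bracket. On module categories $\gamma$ rescales the infinitesimal braiding, which must then be linear in the bracket. Deducing formality from such an automorphism is an idea of Sullivan, applied to $E_2$ by Petersen \cite{Pe} and to $E_n$, through additivity, by Boavida de Brito and Horel \cite{BH}. What we add is the effect on modules.

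To pass to other formality equivalences we use Willwacher's computation of the homotopy derivations of $\PP_3$ \cite{Wi}. Apart from a single one-loop class, the relevant derivations are products with a factor of degree at most $1$. On an underived stack the shifted polyvectors of positive weight start in degree $2$, so these products act trivially. The one-loop class produces the shift of the level.

\medskip
\noindent\textbf{Description of the paper.} Section 1 constructs $\gamma$ and $\alpha_\Phi$. Section 2 computes the braided category of modules for $\alpha_\Phi$. Section 3 studies a change of formality equivalence. Section 4 treats Lie algebras.

\medskip
\noindent\textbf{Further directions.} The first result concerns homotopy categories. This loses nothing for the ordinary categories in the third, but in general we do not describe the higher coherences. For stacks with non-trivial derived structure we do not determine the dependence on $\alpha$. Shifts other than $2$ are not treated.

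\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $k$ is a field of characteristic $0$, and gradings are cohomological. $\M$ is a $k$-linear stable presentably symmetric monoidal $\infty$-category. For an associative algebra $A$ in $\M$, $\mathrm h\Mod_A$ is the homotopy category of left $A$-modules.
\item $E_n$ is the little $n$-disks operad and $\EE_3$ is the dg-operad of chains on $E_3$. Its homology is the Poisson operad $\PP_3$, whose bracket has degree $-2$. The automorphism $m_\lambda$ of $\PP_3$ multiplies the bracket by $\lambda$. Restriction of algebras along a map of operads $f$ is written $f^*$.
\item A \emph{formality equivalence} is an isomorphism $\alpha:\EE_3\to\PP_3$ in the homotopy category of dg-operads which induces the identity on homology. No compatibility with coproducts is required. It is \emph{even} if $\alpha r=m_{-1}\alpha$, where $r$ is induced by a reflection.
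\item Unital $E_n$-algebras are equivalent to non-unital ones admitting a homotopy unit, and likewise for commutative algebras \cite[\S 5.4.4]{HA}. We therefore discard arity $0$ whenever we use operadic resolutions.
\item For a dg-operad $P$, the \emph{tautological} $P$-algebra $T$ is $P$ itself, in the category of right $P$-modules. Its endomorphism operad is $P$. Every $P$-algebra in $\M$ is the image of $T$ under a $k$-linear, colimit preserving, symmetric monoidal functor. ``Natural'' always includes compatibility with such functors.
\end{itemize}

\section{An equivariant formality equivalence}

\subsection{Chord diagrams and $E_3$-algebras}

Let $\dk_n$ be the Drinfeld--Kohno Lie algebra over $\QQ$, with generators $t_{ij}$. The groups $CD(n)=\exp\widehat{\dk}_n$ form an operad. We fix an even rational associator $\Phi$, which exists by \cite{Dr}, and use the following facts \cite{Ta,Fr}.
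\begin{itemize}
\item The graded Chevalley--Eilenberg algebras $C^*(\dk_n)$ form a cooperad in commutative dg-algebras, with Sullivan realization $BCD$.
\item $\Phi$ defines a map of operads $j:E_2\to BCD$, which sends the braiding to $e^{t_{12}/2}$ and the associativity constraint to $\Phi(t_{12},t_{23})$.
\item The maps $C^*(\dk_n)\to C^*(E_2(n),\QQ)$ adjoint to $j$ are quasi-isomorphisms.
\end{itemize}

Let $\mathcal R$ be the $\infty$-category of commutative dg-algebras over $\QQ$ with finite dimensional total cohomology. Define a functor $\OO$ from $\mathcal R$ to operads in spaces by
$$\OO(R)(n)=\Map(C^*(\dk_n),R).$$
Thus $\OO(\QQ)=BCD$. The augmentations give a map $\iota:Comm\to\OO$. For $\lambda\in\QQ^\times$, the rescaling $t_{ij}\mapsto\lambda t_{ij}$ is an automorphism $m_\lambda$ of $\OO$ which fixes $\iota$. A reflection of the plane inverts the braiding and fixes the associativity constraint. Since $\Phi$ is even, this gives $jr\simeq m_{-1}j$.

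For $A\in\Alg(\M)$, let $\mathcal E_A(R)$ be the endomorphism operad of $A\otimes R$ in the symmetric monoidal $\infty$-category of associative $R$-algebras in $\M$. An \emph{$\OO$-structure} on $A$ is a natural transformation $\OO\to\mathcal E_A$.

\begin{lem}\label{lem:ext}
Restriction along $j$ is an equivalence $\Map(\OO,\mathcal E_A)\simeq\Map(E_2,\mathcal E_A(\QQ))$.
\end{lem}

\begin{proof}
We have $\mathcal E_A(R)(n)=\Map_{\Alg(\M)}(A^{\otimes n},A\otimes R)$. For a finite complex $Z$, the algebra $A\otimes C^*(Z)$ is the cotensor $A^Z$. Hence
$$\mathcal E_A(C^*(Z))(n)\simeq\Map\bigl(Z,\mathcal E_A(\QQ)(n)\bigr).$$
Operads in spaces embed fully faithfully in presheaves on the category of trees. The value of an operad on a tree $S$ is the product of its spaces of operations over the vertices of $S$. By the K\"unneth formula, $R\mapsto\OO(R)(S)$ is corepresented by $C^*(E_2(S))$, and $E_2(S)$ has the homotopy type of a finite complex. The Yoneda lemma now gives
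$$\Map\bigl(\OO(-)(S),\mathcal E_A(-)(S')\bigr)\simeq\Map\bigl(E_2(S),\mathcal E_A(\QQ)(S')\bigr)$$
for all trees $S,S'$. Take the end over the category of trees.
\end{proof}

By Dunn--Lurie additivity \cite[5.1.2.2]{HA}, an $E_3$-algebra is an $E_2$-algebra in $\Alg(\M)$. So it is the same thing as an associative algebra with an $\OO$-structure. This identification is natural in $\M$. Applying it to the category of arrows of $\M$ shows that it is natural in $A$ too.

\begin{dfn}
Let $A$ be an $E_3$-algebra. Restricting its $\OO$-structure along $\iota$ gives a commutative algebra $A^{cl}$. Restricting it along $m_\lambda$ gives a new $E_3$-algebra $\gamma_\lambda^*A$.
\end{dfn}

Both have the same underlying associative algebra as $A$, and $(\gamma_\lambda^*A)^{cl}=A^{cl}$. Applying the definition to the tautological $\EE_3$-algebra shows that $\gamma_\lambda^*$ is restriction along an automorphism $\gamma_\lambda$ of $\EE_3$. In the homotopy category we have $\gamma_\lambda\gamma_{\lambda'}=\gamma_{\lambda\lambda'}$ and $\gamma_{-1}=r$. We put $\gamma=\gamma_2$.

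We will need to read off the bracket of $A$ from its $E_2$-structure in $\Alg(\M)$. The circle $E_2(2)$ gives a loop $\ell_A=(f_v)_{v\in S^1}$ of algebra maps $A\otimes A\to A$, each restricting to the identity on both factors. Since $a\otimes1$ and $1\otimes b$ commute, $f_v$ provides a homotopy from the product of $A$ to the opposite product. In terms of the quadratic component of an $A_\infty$-morphism $f$, this homotopy is
\begin{equation}\label{eq:meridian}
a\otimes b\longmapsto f_2(a\otimes1,1\otimes b)-(-1)^{|a||b|}f_2(1\otimes b,a\otimes 1).
\end{equation}
Geometrically, two points with horizontal displacement $v$ move past each other in the vertical direction. Their relative position runs along the meridian through $v$ in $E_3(2)\simeq S^2$. The loop of homotopies \eqref{eq:meridian} therefore represents the fundamental class of $E_3(2)$, which is the bracket.

\begin{lem}\label{lem:two}
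The automorphism $\gamma$ induces $m_2$ on homology.
\end{lem}

\begin{proof}
The loop $\ell_A$ is the image of $e^{t_{12}}$, so $\ell_{\gamma^*A}$ is $\ell_A$ traversed twice. Thus $\gamma$ doubles the bracket. It does not change the product.
\end{proof}

\subsection{Weights}\label{ss:weights}

Let $\pi:\Omega\to\PP_3$ be the Koszul resolution. It is graded by the \emph{weight} $w$, which counts brackets, and by the resolution degree $\sigma\geq0$. The cohomological degree is $-2w-\sigma$. In arity $n$ the generators have $\sigma=n-2$, and the decomposable elements have $\sigma<n-2$.

It follows that an endomorphism of $\Omega$ never lowers the weight. Its weight preserving part sends generators to generators. That part is determined by arity $2$, because the differential is injective on generators of higher arity. In particular, an endomorphism inducing the identity on homology has the form $e^D$, where $D$ is a closed derivation of degree $0$ and of positive weight.

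Similarly, a map $\Omega\to\PP_3$ inducing the identity on homology differs from $\pi$ by a Maurer--Cartan element of positive weight in the convolution Lie algebra. Homotopies are gauge transformations, again of positive weight. The same holds for maps $Comm_\infty\to\PP_3$ which send the product to the product, since $\PP_3$ has no operations of weight $0$ in non-zero degree.

\begin{lem}\label{lem:lang}
Let $\mathfrak h=\prod_{w\geq1}\mathfrak h_w$ be a weight graded dg-Lie algebra, and let $m$ act on $\mathfrak h_w$ by $2^w$. Let $x$ be a Maurer--Cartan element and $e$ a gauge transformation with $e\cdot x=m(x)$. There is a gauge transformation $h$ with $m(h)e=h$ and $h\cdot x=0$.
\end{lem}

\begin{proof}
As $2^w-1$ is invertible, the equation $m(h)e=h$ can be solved one weight at a time. Then $m(h\cdot x)=m(h)e\cdot x=h\cdot x$, so $h\cdot x=0$.
\end{proof}

\subsection{Construction of the equivalence}

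\begin{prop}\label{prop:alpha}
There is an even formality equivalence $\alpha_\Phi$, defined over $\QQ$, together with equivalences
$$(\alpha_\Phi^*A)^{cl}\simeq A,\qquad \gamma^*\alpha_\Phi^*A\simeq\alpha_\Phi^*m_2^*A,$$
natural in the $\PP_3$-algebra $A$. The first is an equivalence of commutative algebras. The second is an equivalence of $E_3$-algebras, and through the first it induces the identity of the commutative algebra $A$.
\end{prop}

\begin{proof}
Choose any formality equivalence $\alpha$ over $\QQ$ (see \cite{BH}), and lift $\alpha\gamma\alpha^{-1}$ to an automorphism $\Gamma$ of $\Omega$. By Lemma \ref{lem:two} and \S\ref{ss:weights}, $\Gamma$ preserves the weight filtration and acts by $2^w$ on its $w$-th graded piece. The eigenspaces of $\Gamma$ therefore split the filtration, compatibly with the differential and with composition. So $\Gamma=Sm_2S^{-1}$ for an automorphism $S$ which is the identity on the associated graded. Put $\alpha_\Phi=S^{-1}\alpha$, and choose a homotopy $\alpha_\Phi\gamma\simeq m_2\alpha_\Phi$. This gives the second equivalence.

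For the tautological $\PP_3$-algebra $T$, the commutative structure $(\alpha_\Phi^*T)^{cl}$ is a map $x:Comm_\infty\to\PP_3$. The chosen homotopy induces a path $e$ from $x$ to $m_2x$. Lemma \ref{lem:lang} gives a path $h$ from $x$ to the standard map, and this is the first equivalence. The relation $m(h)e=h$ is the asserted compatibility.

Finally, $r=\gamma_{-1}$ commutes with $\gamma$. So $m_{-1}\alpha_\Phi r\alpha_\Phi^{-1}$ commutes with $m_2$ up to homotopy, and it induces the identity on homology. By Lemma \ref{lem:lang} it is homotopic to the identity. Hence $\alpha_\Phi$ is even.
\end{proof}

\section{Modules over a quantized algebra}

\subsection{Infinitesimal braidings}

An \emph{infinitesimal braiding} on a linear symmetric monoidal category $\mathcal C$ is a symmetric natural endomorphism $\tau$ of the tensor product such that $\tau_{12,3}=\tau_{13}+\tau_{23}$. Suppose that $\tau$ lies in a nilpotent or pro-nilpotent tensor ideal of morphisms. Composing the symmetry with $e^{\tau/2}$, and the associativity constraint with $\Phi(\tau_{12},\tau_{23})$, gives a braided monoidal category \cite{Dr,Ca}. We denote it by $\Dr(\mathcal C,\tau)$.

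Let $\Lambda$ be an augmented commutative algebra in $\M$, with augmentation ideal $\mathfrak m$. Assume that $\mathfrak m^{\otimes_\Lambda N}\to\Lambda$ is null-homotopic for some $N$. The main example is $k[\hbar]/\hbar^N$. We call a $\Lambda$-linear $E_3$-algebra or $\PP_3$-algebra \emph{infinitesimal} if the structure on its reduction modulo $\mathfrak m$ comes from a commutative algebra structure.

\begin{lem}\label{lem:Dr}
Let $A$ be an infinitesimal $E_3$-algebra. There is an infinitesimal braiding $\tau^A$ on $\mathrm h\Mod_{A^{cl}}$, natural in $A$, such that
$$\mathrm h\Mod_A\simeq\Dr(\mathrm h\Mod_{A^{cl}},\tau^A)$$
as braided categories. Moreover $\tau^{\gamma^*A}=2\tau^A$.
\end{lem}

\begin{proof}
The functor $A\mapsto\Mod_A$ is lax symmetric monoidal \cite[\S 4.8.5]{HA}. So the operad $\OO(\QQ)=BCD$ acts on $\mathrm h\Mod_A$. Restricting along $\iota$ gives the symmetric monoidal structure of $\mathrm h\Mod_{A^{cl}}$. The rest of the action consists of homomorphisms $\rho_n$ from $CD(n)$ to the automorphisms of the $n$-fold tensor product, compatible with operadic composition. Restricting along $j$ gives the braided structure, whose constraints are $\rho_2(e^{t_{12}/2})$ and $\rho_3(\Phi)$.

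The morphisms killed by reduction modulo $\mathfrak m$ form a nilpotent ideal. Indeed, such a morphism $M\to M'$ factors through $\mathfrak m\otimes_\Lambda M'$, so any composite of $N$ of them is zero. By the uniqueness in Lemma \ref{lem:ext}, the $\OO$-structure on the reduction of $A$ factors through $Comm$. Hence $\rho_n$ takes values in $1+I$, for a nilpotent ideal $I$ of a $\QQ$-algebra. This group is nilpotent and uniquely divisible.

The terms of the lower central series of $CD(n)$ are closed. To see this, note that by successive approximation every element of $\exp\widehat\dk_n^{\,\geq p+1}$ is a product over $i<j$ of commutators $(e^{t_{ij}},g_{ij})$ with $g_{ij}\in\exp\widehat\dk_n^{\,\geq p}$. So $\rho_n$ factors through a finite dimensional unipotent quotient. By the Malcev correspondence it is the exponential of a map of Lie algebras.

Let $\tau^A=\log\rho_2(e^{t_{12}})$. Compatibility with composition shows that $\tau^A$ is an infinitesimal braiding and that $t_{ij}$ acts by $\tau^A_{ij}$. This proves the first claim. The second holds because $m_2$ doubles $t_{12}$.
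\end{proof}

Now let $A$ be a $\PP_3$-algebra. With Koszul signs understood, the formula
\begin{equation}\label{eq:cocycle}
\theta(a\otimes b,\ a'\otimes b')=\{a,b'\}\,a'b
\end{equation}
defines a biderivation of the commutative algebra $A\otimes A$ with values in $A$. It is thus a Hochschild cocycle of total degree $0$. Its class is an endomorphism of the $(A,A\otimes A)$-bimodule $A$.

\begin{dfn}\label{def:tau}
We write $\tau$ for the natural endomorphism of $M\otimes_AN=A\otimes_{A\otimes A}(M\otimes N)$ induced by $\theta$.
\end{dfn}

Suppose that $M=(A\otimes V,d+x)$ and $N=(A\otimes W,d+y)$ are free modules twisted by Maurer--Cartan elements. A Hochschild cocycle acts on a twisted module by evaluation on the twisting element, which here is $x\otimes1+1\otimes y$. Hence
\begin{equation}\label{eq:twisted}
\tau_{M,N}=\{x,y\}\in A\otimes\End(V)\otimes\End(W).
\end{equation}
This is the Poisson bivector contracted with the Atiyah classes of $M$ and $N$; compare \cite{KLS}.

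Two universal signs are a matter of convention. We fix the overall sign of $\theta$ so that \eqref{eq:twisted} is the action of $+t$ in Section 4. We orient the plane so that the sign in the next lemma is $+$.

\begin{lem}\label{lem:first}
Let $A$ be a $\PP_3$-algebra, and give $A[\epsilon]=A\otimes k[\epsilon]/\epsilon^2$ the bracket $\epsilon\{-,-\}$. For $A$-modules $M$ and $N$, the square of the braiding of the $\alpha_\Phi^*A[\epsilon]$-modules $M[\epsilon]$ and $N[\epsilon]$ is $1+\epsilon\tau_{M,N}$.
\end{lem}

\begin{proof}
The square of the braiding is induced by the loop of algebra maps $\ell_{\alpha_\Phi^*A[\epsilon]}$. This loop is trivialized modulo $\epsilon$. It therefore defines a class $\theta'\in H^{-1}\mathbb R\mathrm{Der}(A\otimes A,A)$ of associative derivations, and it acts on modules by $1+\epsilon\theta'$, through the map from derivations to Hochschild cohomology. We must show that $\theta'=\pm\theta$.

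By naturality we may take for $A$ the tautological algebra. Then $\theta'$ is represented by a normalized Hochschild cocycle with components $\theta'_q\in\PP_3(2q)$ of degree $-q$, for $q\geq1$. Doubling the bracket has the same effect as substituting $2\epsilon$ for $\epsilon$, so $m_2\theta'=2\theta'$ in cohomology. The Hochschild complex is graded by the number of brackets. We may thus assume that $\theta'$ has exactly one bracket, and then $\theta'=\theta'_2$.

The normalized $2$-cochains with one bracket are spanned by the four monomials containing
$$\{a,a'\},\qquad\{b,b'\},\qquad\{a,b'\},\qquad\{a',b\}.$$
The sum of the last two is the coboundary of $a\otimes b\mapsto\{a,b\}$, up to sign. The loop is constant on each factor of $A\otimes A$, and $\PP_3(1)$ contains no bracket, so the first two have coefficient $0$. Thus $\theta'=\kappa\theta$ for a scalar $\kappa$. By \eqref{eq:meridian}, the bracket of the $E_3$-algebra $\alpha_\Phi^*A[\epsilon]$ is $\pm\kappa\epsilon\{a,b\}$. Since $\alpha_\Phi$ induces the identity on homology, $\kappa=\pm1$.
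\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{thm:KZ}
For every infinitesimal $\PP_3$-algebra $A$ there is an equivalence of braided monoidal categories, natural in $A$,
$$\mathrm h\Mod_{\alpha_\Phi^*A}\simeq\Dr(\mathrm h\Mod_A,\tau),$$
where $\tau$ is the endomorphism of Definition \ref{def:tau}.
\end{thm}

\begin{proof}
Lemma \ref{lem:Dr} and Proposition \ref{prop:alpha} give such an equivalence for some natural infinitesimal braiding $\tau^A$ on $\mathrm h\Mod_A$. They also give $\tau^{m_2^*A}=2\tau^A$. It remains to prove that $\tau^A=\tau$.

Give the polynomial algebra $A[s]$ the bracket $s\{-,-\}$. It is again infinitesimal. The substitution $\varphi:s\mapsto2s$ is an isomorphism of $\PP_3$-algebras $A[s]\to m_2^*A[s]$, so it carries $\tau^{A[s]}$ to $2\tau^{A[s]}$.

For $A$-modules $M$ and $N$, the value of $\tau^{A[s]}$ on $M[s]$ and $N[s]$ is adjoint to a map
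$$f:M\otimes_AN\longrightarrow\bigoplus_{i\geq0}s^i\,M\otimes_AN,$$
and we have shown that $\varphi f=2f$. As $\varphi-2$ is invertible on the sum of the terms with $i\neq1$, we get $f=sf_1$ for an endomorphism $f_1$ of $M\otimes_AN$.

Reducing modulo $s^2$ and applying Lemma \ref{lem:first} gives $f_1=\tau_{M,N}$. Setting $s=1$ gives $f_1=\tau^A_{M,N}$.
\end{proof}

\noindent\textbf{Derived stacks.} Let $X$ be a derived Artin stack locally of finite presentation. By \cite[\S 3.1]{CPTVV}, a $2$-shifted Poisson structure on $X$ is a $\PP_3$-structure on the algebra of principal parts $B=\mathcal B_X(\infty)$. Let $B_N$ be $B[\hbar]/\hbar^N$ with the bracket $\hbar\{-,-\}$. The quantization of \cite[\S 3.5]{CPTVV}, modulo $\hbar^N$, is the $E_3$-algebra $\alpha^*B_N$. Since $B_N$ is infinitesimal, Theorem \ref{thm:KZ} gives the first of the main results.

\section{Changing the formality equivalence}

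\subsection{Deformation complexes}

Let $\rho:\PP_3\to P$ be a map of dg-operads. Since $\PP_3$ is Koszul self-dual, the deformation complex of $\rho\pi$ is, up to a shift,
$$\df(P)=\prod_{n\geq1}\bigl(P(n)\otimes\PP_3(n)\otimes\mathrm{sgn}_n\bigr)_{\Sigma_n}[-3n].$$
Its differential is the sum of that of $P$ and the convolution bracket with $\mathsf m\otimes\mathsf b+\mathsf b\otimes\mathsf m$, where $\mathsf m$ is the product and $\mathsf b$ the bracket. With this shift, closed derivations $\Omega\to P$ of degree $0$ are cocycles of degree $4$. The term $n=1$ accounts for inner derivations.

The formula
$$(p\otimes q)\cdot(p'\otimes q')=\pm\,\mathsf m(p,p')\otimes\mathsf m(q,q')$$
makes $\df(P)$ a non-unital commutative dg-algebra. Indeed, precomposition with $\mathsf m\otimes\mathsf b+\mathsf b\otimes\mathsf m$ acts on one factor at a time, and postcomposition with it is a derivation by the Leibniz rule. This structure is natural in $P$, and an ideal $J\subset P$ gives a dg-ideal $\df(J)$.

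Put $\df=\df(\PP_3)$. It is graded by the amount $w$ by which a cochain raises the weight. A cochain of arity $n$ and weight $w$ has degree $n+2-2w$, and its component $p$ contains at least $w$ brackets. In particular $\df$ is finite dimensional in each degree and weight. The product satisfies $w(yz)=w(y)+w(z)-1$.

\begin{thm}[Willwacher {\cite[Theorem 1.3 and \S 4]{Wi}}]\label{thm:W}
The algebra $\df$ is the completed symmetric algebra, without constant term, on a subcomplex $\df_{conn}$, and
$$H(\df_{conn})\simeq H(\mathsf{GC}_3)[-4]\ \oplus\ k[-4]\ \oplus\bigoplus_{j=3,7,11,\dots}k[-j-1].$$
Here $\mathsf{GC}_3$ is spanned by connected graphs with at least trivalent vertices, a graph with $v$ vertices and $e$ edges having degree $3(v-1)-2e$. The second summand is the rescaling class, of weight $0$. The last summands are the classes of the polygons with $j$ sides, of weight $1$.
\end{thm}

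\begin{cor}\label{cor:products}
Every class in $H^4(\df)$ of a given weight $w\geq2$ is a finite sum of products $yz$ of homogeneous classes, where $y$ has degree at most $1$ and weight at least $1$.
\end{cor}

\begin{proof}
Since $2e\geq3v$, the classes coming from $\mathsf{GC}_3$ have degree at most $1$. The other connected classes have degree at least $4$ and weight at most $1$. So a class of degree $4$ and weight $w\geq2$ is a sum of products of at least two connected classes, and each product has a factor of degree at most $1$. That factor has positive weight because its degree is $n+2-2w$.
\end{proof}

We will use the following form of the Hochschild--Kostant--Rosenberg theorem (see \cite{CW,Me}). Let $B$ be a fibrant and cofibrant commutative algebra, with the zero bracket, and let $L$ be its Harrison chain complex with coefficients in $B$. Then $\df(\End_B)=\prod_{p\geq1}\mathrm{Hom}_B(\mathrm{Sym}^p_B(L[3]),B)$. As $L$ is a model for the cotangent complex, the inclusion of multiderivations
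\begin{equation}\label{eq:HKR}
\prod_{p\geq1}\Pol^p(B,3)\longrightarrow\df(\End_B)
\end{equation}
is a quasi-isomorphism. Here $\Pol^p(B,3)$ is the complex of $3$-shifted $p$-vectors of \cite{CPTVV}.

\subsection{Rigidity}

Let $P$ be a dg-operad with a complete multiplicative filtration by ideals $J_1\supset J_2\supset\cdots$. We consider maps $\PP_3\to P$ which send the bracket into $J_1$. They send the weight $w$ part of $\df$ into $\df(J_w)$. We write $P[s]$ for the completed polynomial extension.

For two maps $f,f':\Omega\to P$, write $f\sim f'$ if they become homotopic after conjugation by a cocycle in $1+J_1(1)$. This relation is preserved by precomposition with endomorphisms of $\Omega$. When $P$ is an endomorphism operad, it implies that the two algebras are equivalent.

\begin{lem}\label{lem:integrate}
Let $\rho_s:\PP_3\to P[s]$ be a family of such maps, and let $D$ be a closed derivation of $\Omega$ of degree $0$ and positive weight. If $\rho_s\pi D+(\partial_s\rho_s)\pi$ is a coboundary in $\df(J_1[s])$, then $\rho_1\pi e^D\sim\rho_0\pi$.
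\end{lem}

\begin{proof}
A primitive consists of a cocycle $\xi\in J_1(1)[s]$ of degree $0$ and a $\rho_s\pi$-derivation $\eta$ of degree $-1$, with
$$\rho_s\pi D+(\partial_s\rho_s)\pi=[\xi,\rho_s\pi]+[d,\eta].$$
So $f_s=\rho_s\pi e^{sD}$ satisfies $\partial_sf_s=[\xi,f_s]+[d,\eta e^{sD}]$. Solve $\partial_sg_s=\xi g_s$, $g_0=1$, in $1+J_1(1)[s]$. Then
$$\partial_s(g_s^{-1}f_sg_s)=[d,\ g_s^{-1}(\eta e^{sD})g_s].$$
This equation says that $g_s^{-1}f_sg_s$ extends to a map of dg-operads $\Omega\to P[s,ds]$, which is the required homotopy.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\rho:\PP_3\to P$ be as above, and assume that $H^{\leq1}(\df(J_i/J_{i+1}))=0$ for all $i\geq1$. Let $D$ be a closed derivation of $\Omega$ of degree $0$ and positive weight, such that the weight $1$ part of $\pi D$ is exact. Then $\rho\pi e^D\sim\rho\pi$.
\end{prop}

\begin{proof}
By completeness, $H^{\leq1}(\df(J_i))=0$ for all $i\geq1$. By the hypothesis and Corollary \ref{cor:products}, the weight $w$ part of $\pi D$ has the form $d\zeta+\sum yz$, where $y$ and $z$ are cocycles, $\deg y\leq1$ and $w(y)\geq1$. We can write $\rho(y)=d\eta$ with $\eta\in\df(J_{w(y)})$. Then $\rho(\zeta)+\sum\eta\,\rho(z)$ is a primitive of the image of this weight $w$ part, and it lies in $\df(J_w)$.

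The sum of these primitives over $w$ converges. So $\rho\pi D$ is exact in $\df(J_1)$, and Lemma \ref{lem:integrate} applies to the constant family.
\end{proof}

\begin{lem}\label{lem:even}
Every formality equivalence can be written $\alpha=u\,\alpha_\Phi$, where $u$ is represented by $\pi e^D$ for a closed derivation $D$ of degree $0$ and positive weight. If $\alpha$ is even, the weight $1$ part of $\pi D$ is exact. Kontsevich's equivalence is even.
\end{lem}

\begin{proof}
The first claim follows from \S\ref{ss:weights}. The class of the weight $1$ part of $\pi D$ depends only on the homotopy class of $u$, and conjugation by $m_{-1}$ changes its sign. If $\alpha$ is even, then $u$ commutes with $m_{-1}$ because $\alpha_\Phi$ is even. So the class vanishes.

Kontsevich's equivalence \cite{Ko,LV} is defined over $\mathbb R$. It attaches to a graph the integral, over its internal vertices, of a product of one $2$-form for each edge. A reflection changes the sign of each $2$-form, and reverses the orientation for each internal vertex. Thus it corresponds to the automorphism of the graph cooperad which multiplies a graph by $(-1)^{\#\text{edges}-\#\text{internal vertices}}$. The projection to cohomology kills graphs with internal vertices, so it intertwines this automorphism with the dual of $m_{-1}$.
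\end{proof}

\begin{thm}\label{thm:indep}
Let $B$ be a $\PP_3$-algebra in the setting of \emph{\cite[\S 1.1]{CPTVV}}, with $H^{\leq1}(\Pol^p(B,3))=0$ for all $p\geq1$. For every even formality equivalence $\alpha$ and every $N$, there is an equivalence of $k[\hbar]/\hbar^N$-linear $E_3$-algebras $\alpha^*B_N\simeq\alpha_\Phi^*B_N$.
\end{thm}

\begin{proof}
Choose a fibrant and cofibrant model of $B$. Take $P=\End_B\otimes k[\hbar]/\hbar^N$ and $J_i=\hbar^iP$. Each non-zero complex $\df(J_i/J_{i+1})$ is the target of \eqref{eq:HKR}, so it has no cohomology in degrees $\leq1$. By Lemma \ref{lem:even} and Proposition \ref{prop:rigid}, $u^*B_N\simeq B_N$. Now restrict along $\alpha_\Phi$.
\end{proof}

\begin{cor}\label{cor:stacks}
Let $X$ be a derived Artin $1$-stack, locally of finite presentation, whose structure sheaf is concentrated in degree $0$. For every $2$-shifted Poisson structure on $X$ and every $N$, all even formality equivalences give equivalent quantizations modulo $\hbar^N$. Their modules are described by Theorem \ref{thm:KZ}.
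\end{cor}

\begin{proof}
By \cite[\S 3.1]{CPTVV}, the algebra $B=\mathcal B_X(\infty)$ satisfies
$$\Pol^p(B,3)\simeq\mathbb R\mathrm{Hom}_X\bigl(\mathrm{Sym}^p(\mathbb L_X[3]),\OO_X\bigr).$$
As $\mathbb L_X$ lies in degrees $\leq1$, the source lies in degrees $\leq-2p$. So this complex lies in degrees $\geq2p$.
\end{proof}

\section{Quantization of classifying stacks}

\subsection{Statement}

Let $\g$ be a finite dimensional Lie algebra with bracket $\mu$. From now on we absorb $\hbar$ into the tensor, and take $t\in\hbar\,(\mathrm{Sym}^2\g)^\g\hh$. Let $\CE(\g,t)$ be the Chevalley--Eilenberg algebra $\wedge\g^*\hh$, with the bracket given on $\g^*$ by $t$. This is the $\PP_3$-algebra attached to $BG$, at its base point, in \cite[\S 3.6]{CPTVV}.

We regard graded mixed complexes in non-negative weights as complete filtered complexes. As in \cite{CFG,FGK}, we place $\g^*$ in filtration degree $1$ and $\hbar$ in filtration degree $2$, so that the bracket preserves the filtration.

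\begin{dfn}
Let $A=\alpha^*\CE(\g,t)$. We denote by $\Rep_\alpha(\g,t)$ the category of complete filtered left $A$-modules $M$ such that $\mathrm{gr}\,M$ is free over $\mathrm{gr}\,A$ on finitely many generators of degree $0$ and filtration degree $0$.
\end{dfn}

This category is closed under tensor products, because $\mathrm{gr}$ is symmetric monoidal. It is the braided deformation of the category of finite dimensional $\g$-modules considered in \cite[\S 3.6]{CPTVV}.

Let $\Rep(\g)$ be the category of $\g$-modules which are free of finite rank over $k\hh$. The \emph{Drinfeld category} of $(\g,t)$ is $\Dr(\g,t)=\Dr(\Rep(\g),t)$. We view $t$ as a map $\g^*\to\g$, and the Killing form $K$ as a map $\g\to\g^*$.

\begin{thm}\label{thm:BG}
For every formality equivalence $\alpha$ there is a unique $c(\alpha)\in k$ such that, for all $\g$ and $t$, there is an equivalence of $k\hh$-linear braided monoidal categories
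$$\Rep_\alpha(\g,t)\simeq\Dr\bigl(\g,\ t\,(1+c(\alpha)Kt)^{-1}\bigr).$$
If $\alpha$ is even, then $c(\alpha)=0$. Every element of $k$ equals $c(\alpha)$ for some $\alpha$.
\end{thm}

\subsection{The one-loop class}

Let $P$ be the operad of filtered $k\hh$-linear operations on $\wedge\g^*\hh$. Let $J_i$ be the ideal of operations which vanish modulo $\hbar^i$, and let $\rho_t:\PP_3\to P$ be the structure map.

Write $S=\wedge\g^*$, with zero differential. The complex $\df(J_i/J_{i+1})$ has a complete filtration whose graded pieces are homogeneous parts of $\df(\End_S)$. By \eqref{eq:HKR}, the cohomology of $\df(\End_S)$ consists of the spaces
$$\wedge^a\g^*\otimes\mathrm{Sym}^p\g\quad\text{in degree }a+2p,\qquad p\geq1.$$
So $P$ satisfies the hypothesis of Proposition \ref{prop:rigid}.

Write $t=\sum a\otimes b$, and let $C=\sum\mathrm{ad}(a)\,\mathrm{ad}(b)$ be the Casimir operator on $\g$. It commutes with the adjoint action, and
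\begin{equation}\label{eq:casimir}
Ct=tKt.
\end{equation}
To check this, pass to the fraction field. The image of $t$ is an ideal $\mathfrak l$, on which $t$ is inverse to an invariant form. For $x,y\in\mathfrak l$, invariance gives $\langle Cx,y\rangle=\mathrm{Tr}_{\mathfrak l}(\mathrm{ad}\,x\ \mathrm{ad}\,y)=K(x,y)$.

\begin{lem}\label{lem:oneloop}
Let $D_1$ be a closed derivation of $\Omega$ of degree $0$ and weight $1$. There is a scalar $c$, depending linearly on $D_1$, such that for all $\g$ and $t$ the cocycle $\rho_t\pi D_1$ is cohomologous in $\df(J_1)$ to the bivector $-c\,tKt$. The same holds for tensors $t$ with coefficients in $\hbar k[s]\hh$.
\end{lem}

\begin{proof}
The map \eqref{eq:HKR} for $S$ is dual to the surjective quasi-isomorphisms
$$\mathrm{Sym}^p_S(L[3])\longrightarrow\mathrm{Sym}^p_S(\Omega^1_S[3]).$$
These are maps of semi-free $S$-modules in the category of direct sums of polynomial functors of the vector space $\g^*$, and that category is semisimple. They are therefore part of contractions which are natural in $\g^*$. Dually, we get a contraction of $\df(\End_S)$ onto polyvectors, which preserves $p$ and the filtration degree.

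The differential of $\df(J_1)$ differs from that of $\df(\End_S)$ by two terms. One is linear in $\mu$ and raises the filtration degree. The other is linear in $t$, and raises both $p$ and the order in $\hbar$. The homological perturbation lemma gives a convergent formula for a homotopy inverse to the inclusion of the subcomplex of polyvectors. Applying it to $\rho_t\pi D_1$ gives a cohomologous cocycle
$$(\delta\mu,\delta t)\in(\wedge^2\g^*\otimes\g\ \oplus\ \mathrm{Sym}^2\g)\hh.$$

Both components are composites of $\mu$, $t$ and natural transformations of polynomial functors. So they are universal expressions in $\mu$ and $t$ without traces. Since $D_1$ has weight $1$, the $p$-th component of $\rho_t\pi D_1$ has degree $p$ in $t$, and the perturbation preserves this property. Hence $\delta t$ contains two copies of $t$ and $\delta\mu$ contains one. Counting inputs and outputs, $\delta t$ contains two Lie brackets and $\delta\mu$ contains three.

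We list these expressions, writing $\sum a'\otimes b'$ for a second copy of $t$. As $\sum[a,b]=0$, the tensor $\delta t$ is a combination of
$$\sum[a,[b,a']]\otimes b'=Ct\qquad\text{and}\qquad\sum[a,a']\otimes[b,b']=-Ct,$$
and their transposes. Here we used the invariance of $t$, which also shows that $Ct$ is symmetric. The cochain $\delta\mu(x,y)$ is a combination of the results of applying $\mathrm{ad}\,x$, $\mathrm{ad}\,a$, $\mathrm{ad}\,b$ to $y$ in some order. We have $[Cx,y]=[x,Cy]=C[x,y]$, and expanding $C[x,y]$ gives $\sum[[a,x],[b,y]]=-\frac12C[x,y]$. So every ordering gives a multiple of $C[x,y]$.

Thus $(\delta\mu,\delta t)=(c_1C\mu,c_2Ct)$ for universal constants $c_1,c_2$. Up to sign, the coboundary of $C\in\g^*\otimes\g$ is its infinitesimal action on $(\mu,t)$, namely $(-C\mu,2Ct)$. Our cocycle is therefore cohomologous to $(0,(2c_1+c_2)Ct)$, and \eqref{eq:casimir} concludes.
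\end{proof}

\begin{lem}\label{lem:nonzero}
The scalar $c$ is non-zero for some $D_1$.
\end{lem}

\begin{proof}
Let $\mathsf{Graphs}_3$ be Kontsevich's operad of graphs, in the version which allows bivalent internal vertices. The map $\PP_3\to\mathsf{Graphs}_3$ is a quasi-isomorphism \cite{Ko,Wi}. It preserves weights if the weight of a graph is its number of edges minus its number of internal vertices.

The triangle $\Delta$ is a graph cocycle, the one with $j=3$ in Theorem \ref{thm:W}. Let $\{\Delta,-\}\in\mathsf{Graphs}_3(1)$ be the graph obtained by joining the external vertex to a triangle of internal vertices. It is closed, and it is a derivation of the product and of the bracket. So it is a cocycle of degree $4$ and weight $1$ in $\df(\mathsf{Graphs}_3)$. Its class is the image of the class of $\pi D_1$ for some $D_1$.

Take $\g=\mathfrak{sl}_2$ and $t=\hbar K^{-1}$. The map $\rho_t$ extends to $\mathsf{Graphs}_3$ in the usual way. Edges act by $t$, and each internal vertex carries the cubic element $\Theta\in\hbar^{-1}\wedge^3\g^*$ for which $\{\Theta,-\}$ is the Chevalley--Eilenberg differential. A graph of weight $w$ acts by an element of $J_w$.

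The triangle evaluates to a non-zero multiple of $(x,y,z)\mapsto\mathrm{Tr}(\mathrm{ad}\,x\,[\mathrm{ad}\,y,\mathrm{ad}\,z])=K(x,[y,z])$. So $\rho_t\pi D_1$ is cohomologous to a non-zero multiple of $(\hbar\mu,0)$. If $c$ were zero, some element of $\End(\g)\hh$ would act on $\mu$ by $\hbar\mu$ and kill $t$. But $K$ is quadratic in $\mu$, so such an element acts on $K$ by $2\hbar K$. It cannot kill $t=\hbar K^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BG}}

\noindent\textbf{The equivalence $\alpha_\Phi$.} By Proposition \ref{prop:alpha}, the modules over $\alpha_\Phi^*\CE(\g,t)$ and their tensor products are those of the commutative algebra $\wedge\g^*\hh$. By homological perturbation, each object of $\Rep_{\alpha_\Phi}(\g,t)$ has a model $(\wedge\g^*\otimes V,d+x)$, where $V$ is free of finite rank over $k\hh$ and $x\in\g^*\otimes\End(V)$. The Maurer--Cartan equation says that $x$ is a representation of $\g$.

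The complex of maps between two such modules is $C^*(\g,\mathrm{Hom}(V,W))$. It lies in non-negative degrees, and its $H^0$ is $\mathrm{Hom}_\g(V,W)$. So $\Rep_{\alpha_\Phi}(\g,t)$ is the ordinary category $\Rep(\g)$, with its usual tensor product.

By \eqref{eq:twisted}, $\tau$ is the action of $t$ on $V\otimes W$. Apply Theorem \ref{thm:KZ} to $\CE(\g,t)/\hbar^N$. By naturality, the braiding and the associativity constraint agree with Drinfeld's modulo $\hbar^N$ for every $N$. Hence
\begin{equation}\label{eq:base}
\Rep_{\alpha_\Phi}(\g,t)\simeq\Dr(\g,t).
\end{equation}

\medskip
\noindent\textbf{A general equivalence.} Write $\alpha=u\alpha_\Phi$ and $u=\pi e^D$ as in Lemma \ref{lem:even}. Let $D_1$ be the weight $1$ part of $D$. Then $e^D=e^{D_1}e^{D'}$, where $D'$ has weight at least $2$. Let $c$ be the scalar attached to $D_1$ by Lemma \ref{lem:oneloop}, and put
$$t_s=t\,\bigl(1+c(1-s)Kt\bigr)^{-1}.$$
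This is an invariant symmetric tensor, with $t_1=t$ and $\partial_st_s=c\,t_sKt_s$. By Lemma \ref{lem:oneloop}, the family $\rho_{t_s}$ and the derivation $D_1$ satisfy the hypothesis of Lemma \ref{lem:integrate}. So $\rho_t\pi e^{D_1}\sim\rho_{t_0}\pi$. Precomposing with $e^{D'}$ and applying Proposition \ref{prop:rigid}, we obtain
$$\rho_t\pi e^D\sim\rho_{t_0}\pi e^{D'}\sim\rho_{t_0}\pi.$$
Thus $\alpha^*\CE(\g,t)\simeq\alpha_\Phi^*\CE(\g,t_0)$ as filtered $E_3$-algebras. Together with \eqref{eq:base}, this gives the required equivalence with $c(\alpha)=c$.

If $\alpha$ is even, Proposition \ref{prop:rigid} applies directly to $D$, and the equivalence holds with $c(\alpha)=0$. By Lemma \ref{lem:nonzero} and linearity, the maps $u=\pi e^{D_1}$ realize every value of $c$.

\medskip
\noindent\textbf{Uniqueness.} Take $\g=\mathfrak{sl}_2$ and $t=\hbar K^{-1}$. The adjoint representation is characterized by the fusion rules. In $\Dr(\g,t(1+cKt)^{-1})$, the square of the braiding acts on the trivial summand of $\g\otimes\g$ by $\exp(-\hbar/(1+c\hbar))$. This series determines $c$. \qed

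\subsection{Quantum groups}

\begin{cor}
Let $\g$ be a complex simple Lie algebra. Let $t_0$ be inverse to the invariant form for which short roots have square length $2$, and let $\kappa$ be the eigenvalue of its Casimir operator on $\g$. Then $\Rep_\alpha(\g,\hbar t_0)$ is equivalent, as a braided category, to the category of modules over the Drinfeld--Jimbo quantum group $U_q(\g)$ which are free of finite rank over $\mathbb C\hh$, where
$$q=\exp\Bigl(\frac{\hbar}{2(1+c(\alpha)\kappa\hbar)}\Bigr).$$
For Kontsevich's formality equivalence, $q=e^{\hbar/2}$.
\end{cor}

\begin{proof}
By \eqref{eq:casimir}, the tensor in Theorem \ref{thm:BG} is $ht_0$ with $h=\hbar/(1+c(\alpha)\kappa\hbar)$. Drinfeld's theorem identifies $\Dr(\g,ht_0)$, for any associator, with the modules over $U_q(\g)$ for $q=e^{h/2}$ (see \cite{Dr} and \cite[Chapter XIX]{Ka}).
\end{proof}

\begin{rmk}
The formality equivalence $\alpha_\Phi$ is rational, and each operation it defines is a polynomial in $\hbar$. The braiding is nevertheless transcendental. For $\g=k$ and $t=\hbar$, Theorem \ref{thm:BG} shows that its square acts on the product of the characters $\lambda$ and $\lambda'$ by $e^{\hbar\lambda\lambda'}$, for every $\alpha$. So $\Rep_\alpha(\g,t)$ does not come from a braided structure on these modules over $k[\hbar]$. This is why we keep $\hbar$ formal throughout.
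\end{rmk}

\end{document}
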